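# Saturated ferromagnetism at finite interactions in one-dimensional optical lattices with alkaline-earth(-like) atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-orbital Hubbard chain with ferromagnetic on-site exchange has fully spin-polarized ground states at finite interactions and finite carrier densities. The interaction thresholds do not grow with the length of the chain. When the excited orbital is half filled, the threshold is explicit and the ground state is a polarized Fermi sea with long-range spin correlations. In a window of densities, the proof applies to published optical-lattice parameters of $^{173}$Yb. When both orbitals are partially filled, we extend the known ferromagnetism at infinite intraorbital repulsion to finite repulsion.

## I. Introduction

Fermionic ytterbium and strontium atoms in state-dependent optical lattices realize a Hubbard model with two orbital states, $g$ and $e$ [1, 2]. Bilokon *et al.* [3] surveyed its correlations in one dimension with matrix product states, mainly on 20 sites. For $^{173}$Yb and $^{87}$Sr they found density ranges with strong ferromagnetic (FM) nearest-neighbor correlations. Related chains show full polarization in numerical studies [4, 5], as the double-exchange mechanism suggests [6]. Such calculations do not establish order in the thermodynamic limit.

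The closest rigorous results are those of Kubo, Kusakabe and Aoki, and Shen for the two-orbital chain [7], and of Li, Lieb, and Wu in higher dimensions [8]. All assume infinite intraorbital repulsion. The metallic ferromagnets of Tanaka and Tasaki [9] also require infinite repulsion. The theorems we know at finite interactions concern a single carrier [10], specially designed hopping amplitudes or fillings [11], or additional intersite interactions [12]. Continuity in the repulsion does not close this gap, because the energy of the lowest spin excitation vanishes as the chain grows.

In this paper we prove saturated ferromagnetism with nearest-neighbor hopping, finite on-site interactions, and a finite density of carriers. To our knowledge, this is the first such proof for this model that is uniform in the system size. It turns the FM signal of Ref. [3] into an exact statement about long-range order. The main step shows that each spin singlet acts as a weak link for the atoms of the other orbital and therefore costs a fixed amount of kinetic energy.

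## II. System, Model, and Methods

### A. Two-orbital Hubbard model and coupling amplitudes

On a chain of $L$ sites with bonds $b=(i,j)$, $j=i+1$, the SU(2)-symmetric Hamiltonian of Ref. [3] is

$$
H=\sum_b T_b+\sum_i h_i,\qquad T_b=T_b^g+T_b^e,\qquad T_b^\gamma=-t_\gamma\sum_\sigma\left(c^\dagger_{i\gamma\sigma}c_{j\gamma\sigma}+{\rm H.c.}\right),
$$

$$
h_i=\sum_\gamma U_{\gamma\gamma}n_{i\gamma\uparrow}n_{i\gamma\downarrow}+Wn_{ig}n_{ie}+J\left(\tfrac12 n_{ig}n_{ie}-2\,\mathbf S_{ig}\cdot\mathbf S_{ie}\right). \tag{1}
$$

Here $J=V_{\rm ex}>0$ and $W=V-V_{\rm ex}$, where $V$ and $V_{\rm ex}$ are the direct and exchange interactions. A $ge$ pair on one site has energy $W$ as a spin triplet and $W+2J$ as a singlet. The sign of the hopping is immaterial on a bipartite chain. The atom numbers are $N_\gamma=n_\gamma L$.

| | $t_e$ | $U_{gg}$ | $U_{ee}$ | $W$ | $J$ |
|---|---|---|---|---|---|
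| $^{173}$Yb | 0.2591 | 9.238 | 18.13 | 11.385 | 25.646 |
| $^{87}$Sr | 0.2591 | 4.16 | 9.727 | 3.285 | 2.439 |

*Table I. Parameters from Ref. [3], in units of $t_g$.*

Let $P_b^\gamma$ project onto states in which each site of $b$ holds exactly one $\gamma$ atom and these two atoms form a singlet. We use two elementary facts:

- The norm of $T_b^\gamma$ is $2t_\gamma$ for two $\gamma$ atoms on the bond, $t_\gamma$ for one or three, and zero otherwise.
- On a state with one $\gamma$ atom per site, each of the two hopping directions produces a vector of squared norm $2t_\gamma^2\langle P_b^\gamma\rangle$.

### B. Elimination of costly local states

We work in two settings.

- **(A)** Here $N_e=L$, and a site is *regular* if $n_{ie}=1$ and $n_{ig}\le1$. We set $H'=H-(W+\mu)N_g-\nu(N_e-L)$ and $v_i=-\mu n_{ig}$.
- **(B)** Here a site is *regular* if $n_{ig},n_{ie}\le1$. We set $H'=H-\mu_gN_g-\mu_eN_e$ and $v_i=Wn_{ig}n_{ie}-\mu_gn_{ig}-\mu_en_{ie}$.

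All other sites are *defects*. Let $R_i$ project onto the regular states, and let $R_b=R_iR_j$. Then

$$
H'=K+\sum_iu_i+\sum_bT_b',\qquad K=\sum_bR_bT_bR_b+\sum_iR_iv_i,\qquad T_b'=T_b-R_bT_bR_b. \tag{2}
$$

On a regular site, $u_i$ is $2J$ times the projector onto the $ge$ singlet. On a defect, it is the full on-site energy in $H'$.

We need a two-site inequality, with some $\kappa>0$:

$$
u_i+u_j+2T_b'\ \ge\ R_b\left(u_i+u_j-x_gP_b^g-x_eP_b^e\right)+\kappa(1-R_b). \tag{3}
$$

Such inequalities follow from

$$
2|\langle\chi,A\psi\rangle|\le D\|\chi\|^2+\|A\psi\|^2/D,\qquad D>0. \tag{4}
$$

For regular $\psi$ we have $\|2T_b'\psi\|^2=16\sum_\gamma t_\gamma^2\langle P_b^\gamma\rangle$. Also, $\|2T_b\|\le4(t_g+t_e)$. Hence

$$
\text{Eq. (3) holds with } x_\gamma=16t_\gamma^2/D\quad\text{if } u_i>D+4(t_g+t_e)\text{ on all defects.} \tag{5}
$$

In all applications $u_i\ge0$. Summing Eq. (3) over the bonds then gives

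$$
2H'\ \ge\ 2K+\sum_bR_b\left(u_i+u_j-x_gP_b^g-x_eP_b^e\right)+\kappa\sum_b(1-R_b). \tag{6}
$$

The $x_\gamma$ terms are the antiferromagnetic superexchange that must be overcome.

### C. Singlets as weak links

On a regular bond, define $X_b=-R_bT_b^gR_b/t_g$ and $n_b^\pm=(n_{ig}+n_{jg}\pm X_b)/2$. Consider the states with one $e$ atom on each site and one $g$ atom on the bond. Among them, let $Q_b$ project onto those with total spin $1/2$ whose $e$ atoms form a triplet. Set $Q_b=0$ on all other states.

For $0<r\le2t_g$ with $\rho=2r/(3J)<1$, put

$$
\alpha_0=\frac{r}{3(1+\rho)},\qquad \beta_0=\frac{r}{3(1-\rho)}.
$$

The following inequality rests on the two-site analysis of Anderson and Hasegawa [6].

**Lemma 1.** *On these three-atom states,*

$$
u_i+u_j\ \ge\ rQ_bX_b+P_b^e\left(\alpha_0n_b^+-\beta_0n_b^-\right). \tag{7}
$$

*Proof.* Both sides vanish for total spin $3/2$. For total spin $1/2$, in the basis of the $e$ singlet and the $e$ triplet,

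$$
u_i+u_j=\frac J2\begin{pmatrix}1&\sqrt3Z\\ \sqrt3Z&3\end{pmatrix},\qquad Z=n_{ig}-n_{jg}.
$$

The operator $Z$ interchanges the states $X_b=\pm1$. The difference of the two sides of Eq. (7) therefore splits into the blocks

$$
\begin{pmatrix}J/2-\alpha_0&\sqrt3J/2\\ \sqrt3J/2&3J/2+r\end{pmatrix},\qquad
\begin{pmatrix}J/2+\beta_0&\sqrt3J/2\\ \sqrt3J/2&3J/2-r\end{pmatrix}.
$$

Each has zero determinant and a positive last entry. ∎

Adding $rQ_bX_b$ to the hopping $-t_gX_b$ does not increase its norm, because $Q_b$ commutes with $X_b$ and $|t_g-r|\le t_g$. The last term of Eq. (7) reduces the hopping across a singlet.

We exploit this by taking norms in spin space, as in Tasaki's proof of Nagaoka's theorem [13]. For a state $\psi$ with a fixed set of defects, let $z$ list the occupations of the regular sites, with defects counted as empty. Put $\varphi(z)=\|\psi_z\|$, where $\psi_z$ is the corresponding component. A hopping operator $A$ of norm at most $\tau$ obeys

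$$
{\rm Re}\,\langle\psi_{z'},A\psi_z\rangle\ge-\tau\,\varphi(z')\varphi(z). \tag{8}
$$

In particular, $\langle\psi,K\psi\rangle\ge\langle\varphi,\mathcal K\varphi\rangle$. Here $\mathcal K$ describes spinless hard-core bosons on the whole chain, with hopping $-t_\gamma$ and potential $\sum_iv_i$. It has one species in setting (A) and two in setting (B). We write $\Omega$ for its lowest energy over all particle numbers, so that $K\ge\Omega$.

## III. Results

### A. Half-filled excited orbital

Let $N_e=L$, $0<N_g<L$, and $W\ge0$. We consider two geometries:

- a ring with even $L\ge4$ and odd $N_g$ (a closed shell), with $k=\pi N_g/L$;
- an open chain, with $k=\pi(N_g+\frac12)/(L+1)$.

For $k\le\pi/2$ and $a\ge0$, define $C=1-\cos k$, $w=\frac2\pi(\sin k-k\cos k)$, and

$$
G(k,a)=\begin{cases}\min\{2w,\ 0.87C-(1+2a)w\}&\text{(ring)},\\ \min\{(1-a)w,\ 0.87C-(1+2a)w\}-6/L&\text{(open chain)}.\end{cases} \tag{9}
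$$

For $k>\pi/2$ we use only $a=0$ and set $G(k,0)=G(\pi-k,0)$.

The ratio $\pi w/(2C)$ is the mean of $p\in[0,k]$ with weight $\sin p$, which is at most 1 for $k\le\pi/2$. Thus $G(k,0)$ has a positive limit as $L\to\infty$ at every density $0<n_g<1$. Finally, let

$$
\Delta=\min\left\{U_{gg}+J,\ \tfrac12(U_{ee}-W),\ \tfrac12(U_{gg}+U_{ee}-2W)\right\}.
$$

**Theorem 1.** *In each of the following cases, the ground states of $H$ form a single multiplet of maximal spin $(N_g+L)/2$. Its top member is a filled spin-up $e$ band together with the Fermi sea of $N_g$ spin-up $g$ atoms.*

*(a) $G=G(k,0)>0$ and, with $r=\min\{2t_g,\,3JG/4\}$,*

$$
\Delta>8t_g+4t_e+\frac{96\,(2t_g^2+t_e^2)}{rG}. \tag{10}
$$

*(b) The parameters are those of $^{173}$Yb in Table I, and either $0.2\le n_g\le0.3$ on a ring, or $0.27\le n_g\le0.3$ on a sufficiently long open chain.*

Table I gives $\Delta\approx2.3\,t_g$ for $^{173}$Yb and $\Delta\approx3.2\,t_g$ for $^{87}$Sr. Since both are positive, case (a) covers either isotope at any fixed $0<n_g<1$ once the tunneling is reduced enough at fixed interactions. With $t_e=U_{gg}=0$ and large $U_{ee}$, it also covers the FM Kondo chain at finite $J$.

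In the ground multiplet every pair of atoms is a spin triplet. Wick's theorem then gives, on the ring and for distance $d\ne0$,

$$
\langle\mathbf S_i\cdot\mathbf S_{i+d}\rangle=\frac14\left[(1+n_g)^2-\frac{\sin^2(\pi n_gd)}{L^2\sin^2(\pi d/L)}\right], \tag{11}
$$

where $\mathbf S_i=\mathbf S_{ig}+\mathbf S_{ie}$. The correlator studied at $d=1$ in Ref. [3] thus tends to $(1+n_g)^2/4$ at large distances. The double occupancy of each orbital is exactly zero, and the $g$ band is metallic.

For the proof we use setting (A) with $\mu=-2t_g\cos k$ and the following lemma, proved in Sec. III B.

**Lemma 2.** *The polarized Fermi sea has energy $\Omega$ under $H'$. Let $I$ be a set of bonds of one parity. If $\alpha>0$, $\beta=(1+2a)\alpha$, and $\lambda=(1+a)\alpha\le t_g$, then*

$$
\mathcal K_I:=\mathcal K+\sum_{b\in I}\left(\alpha n_b^+-\beta n_b^-\right)\ \ge\ \Omega+\lambda\,G(k,a)\,|I|. \tag{12}
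$$

*Proof of Theorem 1.* We first derive a general criterion. In Eq. (3), we allow $x_e=x_e^{(n)}$ to depend on the number $n=0,1,2$ of $g$ atoms on the regular bond.

For $n=2$, let $\Gamma$ exchange the $g$ and $e$ spins on both sites. Then $P_b^g=\Gamma P_b^e\Gamma$, so

$$
\|P_b^g\psi\|\le\|P_b^e\psi\|+\|(1-\Gamma)\psi\|,\qquad \|(1-\Gamma)\psi\|^2\le\frac2J\langle u_i+u_j\rangle.
$$

For $x_g<J/2$, the Cauchy–Schwarz inequality gives

$$
u_i+u_j-x_gP_b^g\ge-\bar xP_b^e,\qquad \bar x=\frac{x_g}{1-2x_g/J}.
$$

Choose $\alpha$ and $a$ as in Lemma 2, and let

$$
\eta\ge\max\left\{x_e^{(0)},\ x_e^{(1)}+\alpha-\alpha_0,\ x_e^{(1)}+\beta_0-\beta,\ x_e^{(2)}+\bar x+\alpha-\beta\right\}. \tag{13}
$$

Using Lemma 1 for $n=1$, we obtain on all regular states of the bond

$$
u_i+u_j-x_gP_b^g-x_eP_b^e\ \ge\ rQ_bX_b+P_b^e\left(\alpha n_b^+-\beta n_b^--\eta\right).
$$

Insert this into Eq. (6). Group one copy of $K$ with the even bonds and the other with the odd bonds. Each group conserves the set of defects and the projectors $R_bP_b^e$ of its own bonds.

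Consider a sector of one group in which its singlets occupy the set $I$. The hopping has norm $t_g-\lambda$ on $I$ and at most $t_g$ elsewhere. By Eq. (8), the energy is at least the lowest eigenvalue of $\mathcal K_I-\eta|I|$. Lemma 2 then yields

$$
H'-\Omega\ \ge\ \frac12\sum_b\left[(\lambda G-\eta)R_bP_b^e+\kappa(1-R_b)\right]. \tag{14}
$$

Suppose that $\lambda G>\eta$. The polarized Fermi sea has energy $\Omega$, so a ground state has no defects and is symmetric in all $e$ spins. For such a state $\langle T_b'\rangle=0$. Equation (2) and $K\ge\Omega$ then force $\langle u_i\rangle=0$, so each $g$ spin is also symmetric with the $e$ spin on its site. The total spin is therefore maximal. In the spin-up sector the $g$ atoms are free fermions with a unique ground state.

It remains to verify $\lambda G>\eta$. In case (a), at $\mu=0$, the defect energies are:

- $U_{gg}+J$ for $n_{ie}=1$;
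- at least $\nu+\min\{-W,U_{gg}-2W\}$ for $n_{ie}=0$;
- at least $U_{ee}-\nu$ for $n_{ie}=2$.

Choose $\nu$ to equalize the last two bounds. Restoring $\mu$ gives $u_i\ge\Delta-4t_g$ on defects. By Eqs. (5) and (10), we can take $2x_g+x_e<rG/6$. Since $G<1$, this implies $x_g<J/4$ and $\bar x\le2x_g$.

Take $a=0$ and $\lambda=\alpha=(\alpha_0+\beta_0)/2$. Since $\rho\le G/2$, we have $r/3\le\lambda\le t_g$. Also $\lambda-\alpha_0=\beta_0-\lambda=\rho\lambda$, so $\eta=\rho\lambda+2x_g+x_e$ satisfies Eq. (13). Hence

$$
\lambda G-\eta\ge rG/6-2x_g-x_e>0.
$$

Case (b) is verified in Sec. III C. ∎

### B. Energy cost of the weak links

We prove Lemma 2 in units $t_g=1$. For $a=0$, particle-hole conjugation maps $k$ to $\pi-k$, so we may assume $k\le\pi/2$.

*An estimate for finite segments.* For real $y>0$, let $F(y)$ be the sum of $2[\cos(\pi l/y)-\cos k]$ over the integers $l\ge1$ with $\pi l/y<k$. We claim that

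$$
F(y)\le yw-\min\{yw,\,0.87C\},\qquad F(y)\le yw-C+3/y. \tag{15}
$$

If the sum is empty, the first bound is trivial. The second follows from $3/y\ge3k/\pi\ge k^2/2\ge C$.

If the sum has $m\ge1$ terms, put $\theta=\pi/(2y)$ and $q=(2m+1)\theta$. Then $\theta\le\pi/4$, $\theta\le q/3$, and $q\le3\pi/4$. Summing the cosines gives

$$
F(y)-yw+C=\sin q\left(\frac1{\sin\theta}-\frac1\theta\right)-\frac1\theta\int_k^q(\cos k-\cos p)\,dp. \tag{16}
$$

The integral is nonnegative. The function $1/\sin\theta-1/\theta$ has positive Taylor coefficients, so its value at $\pi/4$ shows that it is at most $0.18\,\theta$. This proves the second bound.

For the first, put $Y=1-\cos q$ and $s_*=\max_{[0,q]}\sin p$. We have $qs_*\le2Y$ for $q\le3\pi/4$. The first term of Eq. (16) is thus at most $0.12Y$, which suffices if $q\le k$.

If $q>k$, multiplying the integrand by $\sin p/s_*\le1$ bounds the integral from below by $(Y-C)^2/(2s_*)$. Equation (16) is then at most

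$$
0.12Y-\frac{3(Y-C)^2}{4Y}\le\left(1.5-2\sqrt{0.63\cdot0.75}\right)C<0.13C.
$$

This proves Eq. (15).

*The uncut chain.* On a ring, $N$ hard-core bosons have lowest kinetic energy $-2\sin(\pi N/L)/\sin(\pi/L)$. For odd $N$ this equals the Fermi-sea energy. It is convex in $N$, and its increments on either side of $N_g$ are $\mu\pm2\sin k\tan(\pi/2L)$. Hence $\Omega$ is attained at $N_g$, and $\Omega\le-Lw$.

On an open chain, exactly $N_g$ levels lie below $\mu$. Equation (16) with $q=k$ gives $\Omega=-F(L+1)\le-(L+1)w+C$.

*The cut chain.* Let $s=|I|\ge1$. We have $\mathcal K_I=(1-\lambda)\mathcal K+\lambda\mathcal K_{\rm cut}$. In $\mathcal K_{\rm cut}$ the bonds of $I$ are removed, and their end sites carry the potential $-\zeta$, where $\zeta=a/(1+a)$.

By the Jordan–Wigner transformation, each segment is a free-fermion chain. Suppose it has $\ell$ sites and that $f\in\{1,2\}$ of its ends carry the potential. Its levels are $-2\cos q_l$, where

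$$
(\ell+1)q_l+f\,\delta(q_l)=\pi l,\qquad l=1,\dots,\ell,
$$

$$
\delta(q)=-\arg(1-\zeta e^{iq})=\sum_{n\ge1}\frac{\zeta^n\sin nq}{n}\le aq.
$$

Thus $q_l\ge\pi l/y$ with $y=\ell+1+fa$, and the segment has energy at least $-F(y)$.

On the ring there are $s$ segments, each with $y\ge3+2a$, and $\sum y=L+(1+2a)s$. The first bound in Eq. (15) gives $\mathcal K_{\rm cut}\ge\Omega+sG$.

On the open chain there are $s+1$ segments, each with $y\ge2+a$, and $\sum y=L+1+(1+2a)s$. Apply the second bound to the longest segment, for which $3/y\le6s/L$, and the first bound to the others. Again $\mathcal K_{\rm cut}\ge\Omega+sG$, and Eq. (12) follows. ∎

### C. Application to $^{173}$Yb

We set $t_g=1$ and $\nu=16.5$. In case (b) we have $-\mu\ge1.17$. Increasing $-\mu$ only raises the defect energies, so it suffices to prove Eq. (3) at $\mu=-1.17$. Table II lists these energies.

| | $n_{ig}=0$ | $n_{ig}=1$ | $n_{ig}=2$ |
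|---|---|---|---|
| $n_{ie}=0$ | 16.5 | 6.285 | 5.308 |
| $n_{ie}=1$ | regular | regular | 37.224 |
| $n_{ie}=2$ | 1.63 | 39.831 | 87.27 |

*Table II. Defect energies $u_i$ for $^{173}$Yb.*

Equation (3) is block diagonal in the numbers $n$ and $m$ of $g$ and $e$ atoms on the bond. We check all blocks, using Eq. (4) to share each coupling between the two subspaces it connects.

1. **$m\le1$.** Here $u_i+u_j>5.3$ and $\|2T_b\|<4.52$.

2. **$m\ge3$.** At fixed $e$ occupations, choose a site $i$ with $n_{ie}=2$, and let $\Pi$ project onto $n_{ig}>0$. Then $u_i\ge1.63+38.2\,\Pi$. Since $(1-\Pi)T_b^g(1-\Pi)=0$, we have $2T_b^g\ge-0.5-36\,\Pi$. The remainder, at least 1.13, exceeds $\|2T_b^e\|$, which is below 0.52.

3. **$m=2$, $n\ge3$.** Here $u_i+u_j>37>\|2T_b\|$.

4. **$m=2$, $n=0$.** The defect states have energy 18.13. Since $16t_e^2/18<0.06$, we may take $x_e^{(0)}=0.06$.

5. **$m=2$, $n=1$.** The defect levels 7.915 and 56.331 are coupled with norm 2. Subtracting 0.4 and 10 leaves more than 7.5 and 46. Since $8t_e^2(1/7.5+1/46)<0.09$, we may take $x_e^{(1)}=0.09$.

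6. **$m=2$, $n=2$.** A $g$ hop takes regular states to the level 37.224, and an $e$ hop takes them to the level 46.116. Both levels couple to the remaining levels 6.938 and 103.77. The squared norms are $8t_e^2$ for the couplings from the first level and 8 for those from the second.

   For each coupling, subtract 3.4 from the level 6.938 or 51 from the level 103.77. The first two levels then lose $8t_e^2(1/3.4+1/51)<0.17$ and $8(1/3.4+1/51)<2.52$, so they stay above 37 and 43. We may take $x_g=16/37$ and $x_e^{(2)}=0.025$.

Every defect subspace retains a strictly positive energy, so Eq. (3) holds with some $\kappa>0$.

For $r=2$ we have $\alpha_0>0.633$, $\beta_0<0.704$, and $\bar x<0.448$. Choose $\alpha=0.6$ and $a=0.35$, so that $\beta=1.02$ and $\lambda=0.81$. Then $\eta=0.06$ satisfies Eq. (13).

The function $0.87C-1.7w$ has derivative $(0.87-3.4k/\pi)\sin k$, so its minimum on an interval lies at an end point. Table III gives the values needed.

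| $k/\pi$ | $C$ | $w$ | $0.87C-1.7w$ |
|---|---|---|---|
| 0.20 | 0.19098 | 0.05059 | 0.0802 |
| 0.27 | 0.33869 | 0.12043 | 0.0899 |
| 0.30 | 0.41221 | 0.16237 | 0.0826 |

*Table III. Quantities entering Eq. (9).*

Since $w$ increases with $k$, we find $G>0.080$ on the rings and $G>0.078-O(1/L)$ on the open chains. Thus $\lambda G>0.063-O(1/L)$, with no finite-size correction on the rings. This exceeds $\eta$ and completes the proof of Theorem 1(b).

### D. Both orbitals partially filled

We now use setting (B) on an open chain, with $t_g,t_e>0$ and any real $W$. By the Jordan–Wigner transformation, $\mathcal K$ is the spin-up sector of $H'$. It is an interacting model that does not depend on $U_{gg}$ or $U_{ee}$.

Let $\omega=\lim_{L\to\infty}\Omega/L$, which exists by subadditivity. Let $\omega_\gamma(\mu)$ be the same quantity for free spinless fermions with hopping $t_\gamma$. We assume that

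$$
\omega<\min\left\{\omega_g(\mu_g),\ \omega_e(\mu_e),\ \omega_g(\mu_g-W)-\mu_e,\ \omega_e(\mu_e-W)-\mu_g\right\}. \tag{17}
$$

In words, the polarized gas does not favor a phase in which one of its two bands is empty or full.

**Theorem 2.** *Assume Eq. (17) and let $J>0$. There are finite $U_0$ and $L_0$ such that, for all $U_{gg},U_{ee}\ge U_0$ and all $L\ge L_0$, every ground state of $H-\mu_gN_g-\mu_eN_e$ is fully polarized. Each minimizing pair $(N_g,N_e)$ contributes a single multiplet, of spin $(N_g+N_e)/2$.*

*Equation (17) holds in particular in the following cases:*

*(i) $|\mu_\gamma|<2t_\gamma$ and $|\mu_\gamma-W|<2t_\gamma$ for both orbitals;*

*(ii) $t_g=t_e=t$, $\mu_g=\mu_e=\mu$, and $-2t<\mu<W+2t$.*

For $W\ge0$, case (ii) is the whole range of chemical potentials between the empty chain and half filling.

Hopping preserves the order of the atoms in each orbital, so we attach singlets to labeled atoms, as in the squeezed-chain picture [14]. Number the $e$ atoms from left to right. Let $I$ be a set of disjoint pairs $(l,l+1)$ of these labels. For a normalized $\varphi\ge0$ with fixed atom numbers, define

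$$
X_I=\sum\varphi(z)\varphi(z'),
$$

summed over all $g$ hops $z\to z'$ across a bond whose sites are occupied by a pair in $I$. Also let $\mathcal E=\langle\varphi,\mathcal K\varphi\rangle-\Omega\ge0$.

**Lemma 3.** *Under Eq. (17), there are $c>0$ and $L_0$ such that $\mathcal E/t_g+X_I\ge c|I|$ for all $L\ge L_0$, all $I$, and all such $\varphi$.*

*Proof.* Let $t_*=\max\{t_g,t_e\}$. Call a block of consecutive sites *bad* if one orbital is empty or full in it. By Eq. (17), we can choose $L_0$ so that an isolated bad block of length at least $L_0$ lies at least $24t_*$ above its unconstrained lowest energy.

Suppose the lemma fails. Then there is a sequence of examples with $s=|I|\ge1$, $\mathcal E/s\to0$, and $X_I/s\to0$. Probabilities and averages below refer to $\varphi^2$.

*Step 1: many pairs have mobile atoms nearby.* Divide the chain into blocks with lengths between $L_0$ and $2L_0$. Mark the left atom of every pair in $I$. A block is *active* if it contains a marked atom. The number $M(z)$ of active blocks lies between $s/(2L_0)$ and $s$.

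The *window* of a block is its union with the next block, or the block itself if it is the last. A window is active when its first block is, and its final block is then called a *test block*. There are between $M/2$ and $M$ test blocks. An active window is *good* if its test block is not bad.

Delete from $\mathcal K$ all hops that change the set of active blocks or cross the boundary of a test block. At most $6M(z)$ hops are deleted at each $z$. Since $2\varphi(z)\varphi(z')\le\varphi(z)^2+\varphi(z')^2$, the energy rises by at most $6t_*\langle M\rangle$.

The remaining operator conserves the active blocks and the atom numbers in each test block. In each such sector, its quadratic form is that of the chain cut at the ends of the test blocks. The lowest energies of the pieces sum to at least $\Omega$, as a product trial state shows. Each bad test block adds at least $24t_*$. If $M_{\rm bad}$ counts these blocks, then

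$$
\mathcal E+6t_*\langle M\rangle\ge24t_*\langle M_{\rm bad}\rangle.
$$

The mean number of good windows is therefore at least $s/(8L_0)-\mathcal E/(24t_*)$.

*Step 2: probability spreads under a hop.* A *pattern* specifies the occupations and the marked positions within one window. Take a family of windows whose indices agree modulo 3, so that no bond touches two of them. In each window $p$, choose an active pattern $A_p$ and a hop of an unmarked atom within the window that is allowed in this pattern.

Let $\sigma_p$ perform that hop or its reverse whenever the window is active and an unmarked atom can make the move. Otherwise let it act as the identity. The $\sigma_p$ are commuting involutions. Put

$$
\mathcal P=\sum_p{\rm Prob}(A_p)\le s,\qquad B=\sum_p\sum_{z\in A_p}\varphi(z)\varphi(\sigma_pz).
$$

Let $\sigma$ be a random product that contains each $\sigma_p$ independently with probability $\varepsilon$. Define a normalized trial function by $\tilde\varphi(z)^2=\mathbb E\,\varphi(\sigma z)^2$. Its energy has three parts.

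- *Potential energy.* It changes by at most $|W|\varepsilon s$.

- *The chosen hops $(z,\sigma_pz)$ with $z\in A_p$.* Let $\bar\varphi^2$ be $\varphi^2$ averaged over the random moves in the other windows. Then $\tilde\varphi(z)^2\ge(1-\varepsilon)\bar\varphi(z)^2$ and $\tilde\varphi(\sigma_pz)^2\ge\varepsilon\bar\varphi(z)^2$. The other moves preserve $A_p$, so the new value of $B$ is at least $\sqrt{\varepsilon(1-\varepsilon)}\,\mathcal P$.

- *All other hops.* By Cauchy–Schwarz, $\tilde\varphi(z)\tilde\varphi(z')\ge\mathbb E\,\varphi(\sigma z)\varphi(\sigma z')$. The map $\sigma$ preserves the set of chosen hops. It sends any other hop to a hop of the same orbital with probability at least $1-\varepsilon$. This probability is 1 unless the bond touches a window that is active before or after the hop. Each configuration has $O(s)$ such exceptional hops, so the loss of kinetic energy is $O(\varepsilon s)$.

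The trial energy cannot lie below $\Omega$. Hence

$$
2\min\{t_g,t_e\}\sqrt{\varepsilon(1-\varepsilon)}\,\mathcal P\le\mathcal E+2t_*B+c_1\varepsilon s, \tag{18}
$$

where $c_1$ depends only on $L_0$, $t_*$, and $W$.

If $\mathcal P/s$ stays bounded away from zero along the sequence, a small fixed $\varepsilon$ shows that $B/s$ eventually does too. Since $B^2\le s\sum_p{\rm Prob}(\sigma_pA_p)$, the patterns $\sigma_pA_p$ again have total probability of order $s$.

*Step 3: iteration.* A good window contains both atoms of a pair in $I$, a $g$ atom, and a site without a $g$ atom. Move the unmarked partner next to its marked atom. Then rearrange the $g$ atoms in the window so that exactly one sits on the pair, and let it hop across. The number of hops needed is bounded in terms of $L_0$, as is the number of patterns.

In each window choose the most probable good pattern and such a path. By Step 1, some family with a common index modulo 3 and a common path length has $\mathcal P/s$ bounded away from zero. Apply Step 2 successively along the paths. At the last hop $B\le X_I$, which contradicts $X_I/s\to0$. ∎

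*Proof of Theorem 2.* By Eq. (5), large $U_0$ makes $x_g$ and $x_e$ arbitrarily small. Number the atoms of each orbital on the regular sites. For $\pi_0=0,1$, let $\Pi_b^{\gamma\pi_0}$ project onto states in which $b$ is regular and holds the $\gamma$ atoms $l,l+1$ with $l\equiv\pi_0$ modulo 2. Doubling Eq. (6) gives

$$
4H'\ge\sum_{\gamma,\pi_0}\Big[K+\sum_b\Pi_b^{\gamma\pi_0}\left(u_i+u_j-2x_\gamma P_b^\gamma\right)\Big]+2\kappa\sum_b(1-R_b). \tag{19}
$$

Consider a bracket with $\gamma=e$. Apply Lemma 1 where the bond holds one $g$ atom, and drop $u_i+u_j$ elsewhere. The resulting operator conserves the defects and the singlet projectors of all labeled pairs of parity $\pi_0$.

Let $I$ be the set of singlet pairs in a sector, and let $\lambda=(\alpha_0+\beta_0)/2$. For small $r$ we have $\lambda\le t_g$. Equation (8) and Lemma 3 bound the energy in this sector from below by

$$
\Omega+\mathcal E+\lambda X_I-(\rho\lambda+2x_e)|I|\ \ge\ \Omega+\left[\lambda(c-\rho)-2x_e\right]|I|.
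$$

Choose first $r$ so that $\rho<c$, and then $U_0$ so that the last square bracket is positive. Treat $\gamma=g$ in the same way, with the orbitals interchanged. None of these choices depends on $L$.

The spin-up sector attains $\Omega$. Hence a ground state $\psi$ has no defects and is symmetric in the spins of each orbital separately. As before, Eq. (2) gives $\langle u_i\rangle=0$ and shows that $\varphi(z)=\|\psi_z\|$ minimizes $\mathcal K$.

We may take $\psi$ to have definite atom numbers and total spin. Since $L\ge L_0$, neither orbital is empty. By the Perron–Frobenius theorem, $\varphi$ is strictly positive, in particular at a configuration where a $g$ and an $e$ atom share a site. There $\psi_z$ is symmetric in all spins, so the total spin is maximal. The same theorem gives uniqueness of the multiplet.

It remains to verify Eq. (17) in the two stated cases. In case (i), a product of two Fermi seas gives

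$$
\omega\le-\frac2\pi\sum_\gamma t_\gamma\sin\pi n_\gamma+Wn_gn_e-\sum_\gamma\mu_\gamma n_\gamma
$$

for all $(n_g,n_e)\in[0,1]^2$. The minima on the four edges of this square are the four numbers in Eq. (17). The inward derivative is negative along every edge, so the inequality is strict.

In case (ii), take the spinless Fermi sea at $\mu>-2t$ and label its particles alternately $g$ and $e$. This gives a nonnegative function with energy density $\omega_g(\mu)$ and a positive density of bonds with both sites occupied. On each bond of one parity, rotate by an angle $\vartheta$ from $(|g,e\rangle+|e,g\rangle)/\sqrt2$ toward $(|ge,0\rangle+|0,ge\rangle)/\sqrt2$.

At first order in $\vartheta$, the potential does not contribute and every hopping contribution is nonpositive. The matrix element $-2t$ between these two states gives a gain proportional to $\vartheta L$ for at least one of the two parities. The remainder is $O(\vartheta^2L)$, because all terms are local. Hence $\omega<\omega_g(\mu)$. Particle-hole conjugation maps $\mu$ to $W-\mu$ and gives the inequalities for a full band. ∎

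## IV. Conclusion

We proved that the two-orbital Hubbard chain is a saturated ferromagnet at finite interactions and finite carrier densities, uniformly in its length. For a half-filled excited orbital, the ground state and its spin correlations are known exactly. This includes a density window at the $^{173}$Yb parameters of Ref. [3].

The conditions are sufficient and do not locate the phase boundaries. The threshold in Theorem 2 is not explicit, and we do not claim that the atomic parameters satisfy it. We have not treated $^{87}$Sr at the lattice depth of Ref. [3], nor the antiferromagnetic and antiferroorbital regimes. Because Eq. (14) is an operator inequality, it also bounds the density of singlets and defects in any low-energy state, which may be useful for experiments at finite temperature.
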